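# Every closed manifold is a factor of an embedded minimal submanifold of a sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang's Gaussian transfer theorem embeds $\Sigma\times S^{k_1}\times\dots\times S^{k_m}$ minimally in a round sphere when $\Sigma\subset\mathbb R^{m-1}$ is a closed self-shrinker that is nondegenerate modulo rotations, and the $k_j$ are large and comparable. We show that, in higher codimension, these products embed minimally for *every* closed submanifold $\Sigma\subset\mathbb R^{m-1}$, in infinitely many noncongruent ways. It suffices that $\min k_j$ exceed a constant depending only on $m$. Hence every closed $q$-manifold, multiplied by a torus whose dimension depends only on $q$, embeds minimally in a round sphere.

## 1. Introduction

Manifolds are smooth, and closed manifolds are connected and of positive dimension.

### Previous results

Every closed surface embeds minimally in a round sphere. The orientable case is due to Lawson [La], in $S^3$. Karpukhin, Kusner, McGrath and Stern [KKMS] embedded all nonorientable surfaces in $S^4$.

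In higher dimensions the known constructions give particular families. For example, Lai and Wei [LW], extending Carlotto–Schulz [CS] and Firester–Tsiamis, realized the product of a circle with any isoparametric hypersurface.

Our starting point is Zhang's transfer principle [Z1, Theorems A and C]. A closed embedded $\Sigma\subset\mathbb R^{m-1}$ is a *Gaussian seed* if it satisfies $\mathbf H=-2y^\perp$ and all its Jacobi fields come from rotations. Suppose that $k_1,\dots,k_m\to\infty$ in positive limiting proportions. Zhang proves that $\Sigma\times\prod S^{k_j}$ then eventually has at least $\operatorname{cat}(O(m-1)/\operatorname{Stab}\Sigma)$ distinct minimal embeddings in $S^{k_1+\dots+k_m+m-1}$.

The seeds exhibited in [Z1] are round spheres and the four Veronese projective planes. The sequel [Z2] treats nondegenerate seeds of anisotropic Gaussian weights, including some of type $S^1\times S^N$. It also realizes products of surfaces of large odd genus with large spheres. I know of no earlier result in which the first factor is an arbitrary closed manifold.

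### New results

**Theorem 1.** For every $m\ge3$ and $\eta\in(0,1)$ there is $k_*=k_*(m,\eta)$ with the following property. Let $\Sigma\subset\mathbb R^{m-1}$ be any closed embedded submanifold. For $1\le j\le m$, let $Z_j=(S^{d_j})^{n_j}$ be a sphere or a power of a sphere, of dimension $k_j=d_jn_j\ge k_*$.

Then $\Sigma\times Z_1\times\dots\times Z_m$ admits a sequence of minimal embeddings into unit round spheres with volumes tending to infinity. Each induced metric is a multiply warped product over a metric $g$ on $\Sigma$, and
$$(1-\eta)g_\Sigma\le c\,g\le(1+\eta)g_\Sigma$$
for some constant $c>0$. If all $Z_j$ are tori, the embeddings lie in one fixed sphere.

For $n_j=1$ these are the products in Zhang's theorem, with the same number of sphere factors. Theorem 1 improves that existence statement in four ways.

- The self-shrinker equation and the nondegeneracy hypothesis are removed.
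- The ratios of the $k_j$ are unrestricted.
- The threshold does not depend on $\Sigma$.
- The finite count is replaced by infinitely many noncongruent embeddings.

The price is codimension, which we do not control. Our weights are more general than Zhang's monomial weights, and we claim nothing new in his small codimension. The constant $k_*$ is not explicit, and we do not decide whether the extra factors can be omitted.

**Corollary 2.** For every $q$ there is $L(q)$ with the following property. If $M$ is a closed $q$-manifold, $L\ge L(q)$ and $d_1,\dots,d_L\ge1$, then $M\times S^{d_1}\times\dots\times S^{d_L}$ embeds minimally in a round sphere. In particular, so does $M\times T^{L(q)}$.

**Corollary 3.** There is $n_0$ such that, for each $n\ge n_0$, every finitely presented group is the fundamental group of a closed embedded minimal $n$-dimensional submanifold of a round sphere. Every finitely presented group is also the fundamental group of the link of a regular area-minimizing cone.

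### Method

We extend Zhang's composition principle, a form of Hsiang–Lawson reduction [HL], so that each factor $Z_j$ acts on all coordinates of the profile. The number of coordinates is then independent of $m$.

We dilate $\Sigma$ to a nearly flat manifold $M$ and use one coordinate for each point $t$ of a fine net in $M$. That coordinate is close to a Gaussian centred at $t$, as in the heat kernel embeddings of Bérard, Besson and Gallot [BBG]. The linearized equation is controlled by an infinitesimal form of the Cramér–Rao inequality [Ra].

This gives exact solutions whose weights have real coefficients, whereas spherical harmonics supply only countably many coefficients. Section 6 closes this gap. It uses the fact, familiar from Hartman and Nirenberg [HN], that a degenerate gradient map has affine fibres.

## 2. Composition with overlapping weights

Let $(Z_j,g_j)$, $1\le j\le m$, be Riemannian manifolds of dimensions $k_j$, and put $K=\sum k_j$. Let $I$ be a finite set. For $i\in I$, let $\varphi_{ij}$ be a map from $Z_j$ to a unit sphere with pullback metric $a_{ij}g_j$, where $a_{ij}\ge0$ is constant. On a sum $\bigoplus_{i\in I}C_i$ of Euclidean spaces put
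$$Q_j(z)=\sum_i a_{ij}|z_i|^2,\qquad W_a=\prod_jQ_j^{k_j/2}.$$

Let $\Psi$ be an immersion of $M^q$ into the unit sphere of $\bigoplus C_i$, with induced metric $g$ and $Q_j(\Psi)>0$. It is *$W_a$-minimal* if it is stationary for $\int W_a(\Psi)\,dV_g$. Define
$$F(p,x)=\big(\Psi_i(p)\otimes\Phi_i(x)\big)_{i\in I},\qquad \Phi_i(x)=\varphi_{i1}(x_1)\otimes\dots\otimes\varphi_{im}(x_m).$$

**Proposition 4.** The map $F$ is an immersion into a unit sphere, with metric $g+\sum_jQ_j(\Psi)g_j$. If no $\Psi_i$ vanishes identically, then $F$ is minimal if and only if $\Psi$ is $W_a$-minimal and $\Delta_{g_j}\varphi_{ij}=-k_ja_{ij}\varphi_{ij}$ for all $i,j$. Moreover, $\Psi$ is $W_a$-minimal if and only if
$$\Big(\Delta_g\Psi_i-\sum_j\frac{k_ja_{ij}}{Q_j(\Psi)}\Psi_i\Big)_{i\in I}\in\mathbb R\Psi+\operatorname{im}d\Psi .\tag{2.1}$$

When $a$ is the identity matrix, this is [Z1, Theorem A] for real tensor modules.

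*Proof.* The mixed terms of the metric vanish because $\varphi_{ij}\cdot d\varphi_{ij}=0$. This gives the stated metric, whose Laplacian is
$$\Delta=\Delta_g+\nabla^g\log W_a(\Psi)+\sum_jQ_j^{-1}\Delta_{g_j}.$$
The spherical gradient of $\log W_a$ has blocks $(\sum_jk_ja_{ij}/Q_j-K)z_i$. So the weighted mean curvature $\mathbf H=\mathbf H_\Psi-(\nabla\log W_a)^\perp$ has blocks
$$\mathbf H_i=\Delta_g\Psi_i+d\Psi_i\big(\nabla^g\log W_a(\Psi)\big)+\Big(q+K-\sum_j\frac{k_ja_{ij}}{Q_j}\Big)\Psi_i .$$
Since $\mathbf H$ is orthogonal to $\mathbb R\Psi+\operatorname{im}d\Psi$, it vanishes exactly when (2.1) holds.

Put $\tau_{ij}=\Delta_{g_j}\varphi_{ij}+k_ja_{ij}\varphi_{ij}$, which is orthogonal to $\varphi_{ij}$. The $i$-th block of the mean curvature $\Delta F+(q+K)F$ is
$$\mathbf H_i\otimes\Phi_i+\sum_jQ_j^{-1}\,\Psi_i\otimes\varphi_{i1}\otimes\dots\otimes\tau_{ij}\otimes\dots\otimes\varphi_{im}.$$
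These $m+1$ terms are mutually orthogonal, which proves the equivalence. ∎

**Lemma 5.** Let $Z_j=(S^{d_j})^{n_j}$, let $M$ be closed, and let $|I|\ge m\ge 2$. Suppose that for every $a$ in a nonempty open set $\mathcal O\subset\mathbb R_{>0}^{I\times m}$ there is a $W_a$-minimal embedding $\Psi_a$ of $M$ into the unit sphere of $\mathbb R^I$. Suppose also that $\Psi_a$ has positive coordinates and depends continuously on $a$ in $C^1$.

Then Proposition 4 yields minimal embeddings of $M\times\prod Z_j$ with volumes tending to infinity. If all $d_j=1$, they lie in one sphere.

*Proof.* Let $\upsilon_l$ be the standard map from $S^d$ to a unit sphere given by the spherical harmonics of degree $l\ge1$ [dCW]. It has eigenvalue $l(l+d-1)$, multiplies the metric by $l(l+d-1)/d$, and has parity $(-1)^l$.

If $\upsilon_l(u)=\pm\upsilon_l(u')$ for two coprime degrees $l$, then $u'=\pm u$. For $d=1$ this holds because $\upsilon_l(u)=u^l$. For $d\ge2$, choose a unit vector $e\perp u,u'$ and compare the moduli of the harmonic polynomial $v\mapsto(v\cdot u+\sqrt{-1}\,v\cdot e)^l$ at $u$ and $u'$.

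Let $g_j$ be $n_j^{-1}$ times the product metric on $Z_j$, and put
$$\varphi_{ij}(u_1,\dots,u_{n_j})=n_j^{-1/2}\big(\upsilon_{l_{ij}}(u_1),\dots,\upsilon_{l_{ij}}(u_{n_j})\big).$$
Then $a_{ij}=l_{ij}(l_{ij}+d_j-1)/d_j$ and $\Delta_{g_j}\varphi_{ij}=-k_ja_{ij}\varphi_{ij}$.

Fix $\bar a\in\mathcal O$ and regard $\{1,\dots,m\}$ as a subset of $I$. By the prime number theorem, as $\lambda\to\infty$ we can choose degrees such that:

- $l_{ij}/\lambda\to\sqrt{d_j\bar a_{ij}}$;
- $l_{jj}$ is an odd prime;
- for $i\ne j$, the degree $l_{ij}$ is even and not divisible by $l_{jj}$.

Eventually $\lambda^{-2}a\in\mathcal O$. Since $W_a=\lambda^KW_{\lambda^{-2}a}$, the profile $\Psi_{\lambda^{-2}a}$ gives a minimal immersion $F$ with volume comparable to $\lambda^K$. When all $d_j=1$, the target dimension does not depend on the degrees.

Suppose $F(p,x)=F(p',x')$. The block norms give $p=p'$, so $\Phi_i(x)=\Phi_i(x')$ for all $i$. Hence $\varphi_{ij}(x_j)=\pm\varphi_{ij}(x'_j)$, and $x,x'$ agree up to sign in every sphere factor. All maps of even degree therefore agree at $x$ and $x'$. Now $\Phi_j(x)=\Phi_j(x')$ gives $\varphi_{jj}(x_j)=\varphi_{jj}(x_j')$. Since $l_{jj}$ is odd, $x_j=x_j'$. ∎

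It remains to construct $\mathcal O$.

## 3. A fixed-point problem

### Conventions

Fix $m\ge3$ and $1\le q\le m-2$. Put
$$\varepsilon_j=\sqrt{2/k_j},\qquad \Pi=\Big\{y\in\mathbb R^m:\sum_j k_j\varepsilon_jy_j=0\Big\}.$$
Let $M\subset\Pi$ be a closed $q$-dimensional submanifold with metric $g_M$, connection $\nabla$ and volume measure $\mathrm{vol}$. We call $(k,M)$ *$\delta$-flat* if:

- $k_j\ge1/\delta$ for all $j$;
- for each $p\in M$, the manifold $M$ coincides in $B(p,1/\delta)$ with a graph over the affine tangent plane at $p$, of $C^3$ norm at most $\delta$.

Every sufficiently large dilate of a closed submanifold satisfies the second condition.

From now on $(k,M)$ is $\delta$-flat with $\delta$ small. The constants $c,C$ depend only on $m$. The symbol $o(1)$ denotes a quantity tending to zero with $\delta$, uniformly in $(k,M)$. Each unit ball meets $M$ in volume at most $C$, so
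$$\int_Me^{-|t-p|}\,dt\le C .$$
Given a sequence with $\delta\to0$ and a choice of base points, we pass to a subsequence whose tangent planes converge to a subspace $\mathbb R^q\subset\mathbb R^m$. Local limits are taken in the graph charts.

We use the implicit function theorem in the following form, a consequence of Cauchy's estimates and the contraction principle.

> **(IFT)** Let $\mathcal F(x,\pi)$ be a holomorphic map of Banach spaces, bounded by $C$ on a ball of radius $c$ about $0$, with $\|D_x\mathcal F(0)^{-1}\|\le C$. If $\|\mathcal F(0)\|$ and $\|\pi\|$ are small, then $\mathcal F=0$ has a unique small solution $x(\pi)$. It is holomorphic in $\pi$, it satisfies $\|x(\pi)\|\le C'(\|\pi\|+\|\mathcal F(0)\|)$, and $D_x\mathcal F$ is invertible there. All constants depend only on $c,C$.

Spaces are complexified when (IFT) is applied. By uniqueness, real parameters give real solutions.

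### The coefficients

Define
$$a_j(y,s)=(1+s/K)e^{\varepsilon_jy_j}.$$
The map $(y,s)\mapsto(a_j(y,s))_j$ is a diffeomorphism from $\Pi\times(-K,\infty)$ onto $\mathbb R^m_{>0}$. For $\theta\in\mathbb R^m$ put
$$Y_j=\frac{a_j-1}{\varepsilon_j},\qquad U=\sum_jk_j(a_j-1),\qquad V(y,s,\theta)=U-2\sum_j\frac{\theta_jY_j}{1+\varepsilon_j\theta_j}.$$
Since $k_j\varepsilon_j^2=2$,
$$\sum_j\frac{k_ja_j(y,s)}{1+\varepsilon_j\theta_j}=V(y,s,\theta)+\sum_j\frac{k_j}{1+\varepsilon_j\theta_j}.\tag{3.1}$$

On $\Pi$ we have $U_0(y):=U(y,0)=\sum u_j(y_j)$, where $u_j(x)=k_j(e^{\varepsilon_jx}-1-\varepsilon_jx)\ge0$. Also
$$U=U_0+s(1+U_0/K),\qquad Y_j=\tfrac12(1+s/K)u_j'(y_j)+\frac{s}{K\varepsilon_j}.$$
Uniformly for $\varepsilon_j\le1$,
$$|y|-C\le U_0(y)\le Ce^{|y|},\qquad |u_j'|+|u_j''|\le C(1+u_j).\tag{3.2}$$
Indeed, $u_j''=2e^{\varepsilon_jx}=2+\varepsilon_ju_j'$. For $x\ge0$ we have $u_j'=2x+\varepsilon_ju_j$ and $u_j\ge x^2$. For $x\le-1$ we have $1\le|u_j'|\le2u_j$, because on the negative axis $|u_j'|$ is concave and increasing in $|x|$.

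By Taylor's formula, for $y\in\Pi$ and complex $\zeta\in\Pi\otimes\mathbb C$, $s$, $\theta$ of modulus at most $1/2$,
$$\big(|Y|+|U|+|V|\big)(y+\zeta,s,\theta)\le C(1+U_0(y)).\tag{3.3}$$
Locally uniformly, together with derivatives,
$$Y=y+o(1),\qquad U=|y|^2+s+o(1),\qquad V=|y|^2+s-2\theta\cdot y+o(1).\tag{3.4}$$

### The coordinate functions

The main unknown is a quadruple of continuous fields on $M$,
$$G=(\alpha,\theta,h,\kappa)\in C^0(M;\mathbb R\oplus\mathbb R^m\oplus S^2T^*M\oplus\mathbb R),$$
with the supremum norm. These fields will record the normalization of the profile, the functions $Q_j$, the induced metric and the weight, respectively.

We always write $y=t-p$, where $p\in M$ is the variable and $t$ is a parameter. Given $t$ and $G$, we seek a function $z$ on $M$ and a number $s$ such that
$$\begin{aligned}&4(g_M+h)^{ab}\nabla_a\nabla_bz-4\,\theta\cdot\nabla z=\big(V(y,s,\theta)-2q+2\alpha\big)z,\\ &\int_M(1-\alpha-\theta\cdot y)\,z^2\,dp=1+s.\end{aligned}\tag{3.5}$$
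Upper indices denote the inverse metric. The model solution is
$$\psi_t(p)=(2\pi)^{-q/4}e^{-|y|^2/4},\qquad s=0.$$

Put $r=2q$ and $\langle y\rangle=(1+|y|^2)^{1/2}$. For $t\in M$ define the norms
$$\|f\|_{\mathcal L_t}=\|e^{2\langle y\rangle}f\|_{L^r(M)},\qquad \|v\|_{\mathcal X_t}=\big\||\nabla^2v|+|\nabla v|+(1+U_0(y))|v|\big\|_{\mathcal L_t}.$$
Sobolev's inequality gives
$$\|v\|_{C^{1,1/2}(M\cap B(p,1))}\le Ce^{-2|t-p|}\|v\|_{\mathcal X_t}.\tag{3.6}$$

**Lemma 6.** For $\|G\|<c$ and $t\in\Pi\otimes\mathbb C$ within distance $c$ of $M$, problem (3.5) has a solution $(z_t(G),s_t(G))$ that is holomorphic in $(t,G)$. If $t_0\in M$ and $|t-t_0|<c$, then
$$\|z_t-\psi_{t_0}\|_{\mathcal X_{t_0}}+|s_t|\le C(\|G\|+|t-t_0|)+o(1).$$

*Proof.* By (3.3), the equations define a uniformly bounded holomorphic map into $\mathcal L_{t_0}\times\mathbb C$, on a ball of fixed radius about $(z,s,t,G)=(\psi_{t_0},0,t_0,0)$. Its value at the centre is $o(1)$, by (3.4) and Gaussian decay. Up to sign, its derivative in $(z,s)$ at the centre is
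$$P(v,\sigma)=\Big(Hv+\sigma(1+U_0/K)\psi_{t_0},\ \ 2\int\psi_{t_0}v-\sigma\Big),\qquad H=-4\Delta+U_0-2q.$$
This operator has index zero. We show that it is uniformly bounded below, dropping the subscript $t_0$.

By (3.2), the function $\varpi=e^{2r\langle y\rangle}(1+U_0)^{r-1}$ satisfies $|\Delta\varpi|\le C\varpi$. For real $v$, multiply $Hv$ by $\varpi|v|^{r-2}v$ and integrate by parts:
$$\int\varpi(1+U_0)|v|^r\le\int\varpi|v|^{r-1}\big(|Hv|+C|v|\big).$$
Hölder's inequality gives $\|(1+U_0)v\|_{\mathcal L}\le\|Hv\|_{\mathcal L}+C\|v\|_{\mathcal L}$. Combine this with the interior $W^{2,r}$ estimates, summed over unit balls, and use $U_0\ge|y|-C$. For a fixed $R$ we obtain
$$\|v\|_{\mathcal X}\le C\big(\|Hv\|_{\mathcal L}+\|v\|_{L^r(M\cap B(t_0,R))}\big).\tag{3.7}$$

Suppose that $\delta\to0$, $\|v\|_{\mathcal X}+|\sigma|=1$ and $P(v,\sigma)\to0$. By (3.6) and (3.7), a subsequence has a nonzero limit $(v,\sigma)$ on $\mathbb R^q$, with $v$ exponentially decaying and
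$$(-4\Delta+|y|^2-2q)v+\sigma\psi=0,\qquad 2\int\psi v=\sigma.$$
The kernel of this harmonic oscillator is spanned by $\psi$. Pairing with $\psi$ gives $\sigma=0$, and then $v=0$, a contradiction.

Now (IFT) applies. After decreasing $c$, uniqueness shows that the solutions for different $t_0$ agree on overlaps. ∎

### The self-consistency map

For a signed or complex measure $\nu$ on $M$ put
$$\|\nu\|_*=\sup\Big\{\Big|\int\chi\,d\nu\Big|:\ \|\chi\|_{C^1(M)}\le1,\ \operatorname{diam}\operatorname{supp}\chi\le1\Big\}.$$
We complete the space of measures in this norm. We have $\|\mathrm{vol}\|_*\le C$, and $\mathrm{vol}$ is a limit of positive measures with finite support. A partition of unity gives, for every $p\in M$,
$$\Big|\int\chi\,d\nu\Big|\le C\|\nu\|_*\sup_t e^{|t-p|}\big(|\chi|+|\nabla\chi|\big)(t).\tag{3.8}$$

Write $z_t=z_t(G)$, $s_t=s_t(G)$ and $\rho=\int z_t^2\,d\nu(t)$. Define $\Theta(G,\nu)=(\alpha',\theta',h',\kappa')$ by
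$$\begin{aligned}\alpha'&=\log\rho,\\ \theta'&=\rho^{-1}\int Y(y,s_t)\,z_t^2\,d\nu(t),\\ h'&=4\rho^{-1}\int dz_t\otimes dz_t\,d\nu(t)-d\log\rho\otimes d\log\rho-g_M,\\ \kappa'&=\rho^{-1}\int U(y,s_t)\,z_t^2\,d\nu(t)-q.\end{aligned}$$

By Lemma 6, (3.2), (3.3), (3.6) and Cauchy's estimates, the integrands and their first two $t$-derivatives have $C^{0,1/2}$ norm at most $Ce^{-3|t-p|}$ on $M\cap B(p,1)$. For the integrands not involving $dz_t$, the same bound holds in $C^{1,1/2}$. The first two moments of the Gaussian give
$$\|\Theta(0,\mathrm{vol})\|=o(1).$$
By (3.8), $\Theta$ is therefore holomorphic and uniformly bounded on a ball of fixed radius about $(0,\mathrm{vol})$, with values in $C^{0,1/2}$. Its component $\theta'$ is uniformly bounded in $C^{1,1/2}$.

## 4. The linearized problem

The next lemma is used twice: to solve $G=\Theta(G,\nu)$, and to vary the coefficients.

**Lemma 7.** Along a sequence with $\delta\to0$, let $\dot G$ and $\dot\nu$ be bounded in $\|\cdot\|$ and $\|\cdot\|_*$, and suppose that
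$$\|\dot G-D\Theta_{(0,\mathrm{vol})}(\dot G,\dot\nu)\|\to0.$$
Put $\dot s_t=D_Gs_t(0)\dot G$. Assume either that $\dot\nu=0$, or that $\sup_{t\in M}|\dot s_t|\to0$.

Then $\|\dot G\|\to0$. Moreover, $\dot\nu\to0$ as distributions in the charts about any base points.

*Proof.* **Step 1: the limit system.** Choose any base points. Since $D\Theta(\dot G,\dot\nu)$ is bounded in $C^{0,1/2}$, a subsequence of $\dot G$ converges locally uniformly to a bounded continuous field on $\mathbb R^q$. In this proof we denote that field by $G=(\alpha,\theta,h,\kappa)$. We may also assume that $\dot\nu$ converges to a distribution $\mu$. It has finite $\|\cdot\|_*$ norm, so it is tempered. It suffices to prove that $G=0$ and $\mu=0$.

Let $\partial$ denote the gradient in $p$ at fixed $t$, so that $\partial_ay_b=-\delta_{ab}$. Put $\gamma=\psi_t^2$ and
$$\mathbb E[f](p)=\int_{\mathbb R^q}f(p,t)\,\gamma\,dt .$$
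Then $\partial\gamma=y\gamma$ and $4\partial^2\psi_t=(y\otimes y-2\,\mathrm{Id})\psi_t$.

The derivatives $\dot z_t=D_Gz_t(0)\dot G$ are bounded in $\mathcal X_t$. Write a subsequential limit of $(\dot z_t,\dot s_t)$ as $(\frac12\psi_t\phi(\cdot,t),s(t))$. Differentiating (3.5) and using (3.4) gives
$$\begin{aligned}2(\partial+y)\cdot\partial\phi&=h:(y\otimes y-2\,\mathrm{Id})+2\alpha+s(t),\\ \int(\phi-\alpha-\theta\cdot y)\,\gamma\,dp&=s(t).\end{aligned}\tag{4.1}$$
In the first equation the contributions of $\theta$ from the drift and from $V$ have cancelled.

The proof of Lemma 6 shows that (4.1) has only one solution with $\psi_t\phi\in\mathcal X_t$, where now $U_0=|y|^2$. So the convergence holds for every $t$, in $C^1_{\rm loc}$ with respect to $p$.

The exponential bounds let us pass to the limit in $D\Theta$. For the integrals against $\dot\nu$, note that the integrands converge in $C^1_{\rm loc}$ with respect to $t$, because their second $t$-derivatives are bounded. With $A=\mathbb E[(y\otimes y-\mathrm{Id})(\phi+\mu)]$, the result is
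$$\begin{aligned}\alpha&=\mathbb E[\phi+\mu],&\theta&=\mathbb E[y(\phi+\mu)],\\ h&=A+2\operatorname{Sym}\mathbb E[y\otimes\partial\phi],&\kappa&=\operatorname{tr}A+\mathbb E[s].\end{aligned}\tag{4.2}$$
In particular $\theta$ takes values in $\mathbb R^q$. The hypothesis gives
$$\mu=0\quad\text{or}\quad s=0.\tag{4.3}$$

**Step 2: reduction to plane waves.** Problem (4.1) is uniquely solvable for every bounded continuous $G$. For existence, transplant cutoffs of $G$ to the manifolds of the sequence and pass to the limit. The source terms have Gaussian decay, so the uniform bound on $P^{-1}$ gives
$$\|\psi_t\phi(\cdot,t)\|_{\mathcal X_t}+|s(t)|\le C\sup_pe^{-|p-t|}|G(p)|.$$

Consider $s$ and the terms of (4.2) involving $\phi$ or $s$. Each is obtained from $G$ by a translation-invariant linear operator whose value at $0$ is bounded by $C\sup e^{-|p|}|G(p)|$. By the Riesz representation theorem, such an operator is convolution with a matrix of measures having an exponential moment. The terms involving $\mu$ are convolutions with Schwartz functions.

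The Fourier transform of (4.2), together with the chosen alternative in (4.3), therefore has the form
$$\mathsf M(\xi)\,(\widehat G,\widehat\mu)=0,$$
where $\mathsf M$ is a smooth matrix function. If $\mathsf M(\xi)$ is injective for every $\xi\in\mathbb R^q$, it has the smooth left inverse $(\mathsf M^*\mathsf M)^{-1}\mathsf M^*$, and hence $G=0$ and $\mu=0$. So it suffices to treat complex solutions of the form
$$G=G_0e^{i\xi\cdot p},\qquad\mu=\mu_0e^{i\xi\cdot t}.$$
For these, uniqueness in (4.1) gives $\phi=e^{i\xi\cdot t}\phi_0(y)$ and $s=s_0e^{i\xi\cdot t}$.

**Step 3: plane waves vanish.** Put $f=\phi+\mu-\alpha-\theta\cdot y$. By (4.1) and (4.2),
$$\mathbb E[f]=0,\qquad\mathbb E[yf]=0,\qquad\mathbb E[(y\otimes y)f]=A,\qquad\int f\gamma\,dp=s+\mu.\tag{4.4}$$
Differentiating $\mathbb E[y_bf]=0$ in $p_a$ gives $\mathbb E[y_b\,\partial_af]=-A_{ab}$. The functions $y_b$ are orthonormal for $\mathbb E$, so Bessel's inequality yields
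$$|A|^2\le\mathbb E|\partial f|^2.\tag{4.5}$$
The same identity gives $h=2\operatorname{Sym}\nabla\theta-A$.

A direct computation shows that
$$(\partial+y)\cdot\partial(\alpha+\theta\cdot y)=\Delta\alpha-2\operatorname{div}\theta+y\cdot(\Delta\theta+\nabla\alpha-\theta)+(y\otimes y):\nabla\theta .$$
Thus the first equation of (4.1) becomes
$$2(\partial+y)\cdot\partial f=-A:(y\otimes y-2\,\mathrm{Id})+s+2(\alpha-\Delta\alpha)+2y\cdot(\theta-\Delta\theta-\nabla\alpha).\tag{4.6}$$

Multiply (4.6) by $\bar f\gamma$. Every resulting term depends only on $y$, so its integral in $p$ at fixed $t$ equals its integral in $t$ at fixed $p$. The functions $\psi_tf$ and $\psi_t\partial f$ decay exponentially, so we may integrate by parts. Using (4.4) and (4.5), we get
$$2\,\mathbb E|\partial f|^2+s_0\,\overline{(s_0+\mu_0)}=|A|^2\le\mathbb E|\partial f|^2 .$$
By (4.3), the second term on the left is nonnegative. Hence $\partial f=0$ and $A=0$.

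Now (4.4) gives $f=(s_0+\mu_0)e^{i\xi\cdot t}$ and
$$0=\mathbb E[f]=(s_0+\mu_0)e^{i\xi\cdot p-|\xi|^2/2}.$$
So $f=0$, and $s_0=\mu_0=0$ by (4.3). Equation (4.6) reduces to
$$(1+|\xi|^2)\alpha=0,\qquad(1+|\xi|^2)\theta=\nabla\alpha.$$
Hence $\alpha$ and $\theta$ vanish, and so do $h$ and $\kappa$. ∎

## 5. Weighted minimal profiles

**Proposition 8.** For small $\delta$ and $\|\nu-\mathrm{vol}\|_*<c$, the equation $G=\Theta(G,\nu)$ has a unique small solution $G(\nu)$. It is holomorphic in $\nu$ and satisfies
$$\|G(\nu)\|\le C\|\nu-\mathrm{vol}\|_*+o(1).$$
The operator $\mathrm{Id}-D_G\Theta$ is invertible at this solution.

*Proof.* The operator $D_G\Theta$ is compact on $C^0$, because it takes values in $C^{0,1/2}$. By Lemma 7 with $\dot\nu=0$, the operator $\mathrm{Id}-D_G\Theta_{(0,\mathrm{vol})}$ is uniformly bounded below for small $\delta$. It is therefore uniformly invertible, and (IFT) applies. ∎

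**Lemma 9.** Let $\delta$ and $\|\nu-\mathrm{vol}\|_*$ be sufficiently small. Suppose that $\nu$ has finite support $I$ and masses $\nu_t>0$. With $G=G(\nu)$, put
$$a_{tj}=a_j(t,s_t),\qquad\Psi_t=\sqrt{\nu_t/\rho}\;z_t\qquad(t\in I).$$
Then $\Psi$ is a smooth $W_a$-minimal embedding of $M$ into the unit sphere of $\mathbb R^I$. Its coordinates are positive, and its metric is $g=(g_M+h)/4$.

*Proof.* *Smoothness.* We have $G=\Theta(G,\nu)\in C^{0,1/2}$. Schauder theory gives $z_t\in C^{2,1/2}$, hence $G\in C^{1,1/2}$, and so on.

*Minimality.* Clearly $|\Psi|=1$. The equations $h=h'$ and $\theta=\theta'$ say that
$$4g=g_M+h,\qquad Q_j(\Psi)=e^{\varepsilon_jp_j}(1+\varepsilon_j\theta_j).\tag{5.1}$$
By (3.1), $\sum_jk_ja_{tj}/Q_j$ differs from $V(y,s_t,\theta)$ by a function of $p$ that does not depend on $t$. The operator $4(g_M+h)^{ab}\nabla_a\nabla_b$ differs from $\Delta_g$ by a vector field. These differences contribute only vectors in $\mathbb R\Psi+\operatorname{im}d\Psi$. The same is true of the remaining terms of (3.5), and of the derivatives of the common factor $\rho^{-1/2}$. Thus (2.1) holds.

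*Positivity.* By (3.3), $|V-U_0|\le C(|s|+|\theta|)(1+U_0)$. So there is a fixed $R$ such that $V-2q+2\alpha>0$ where $|y|\ge R$. Where $|y|\le R$, the function $z_t$ is close to $\psi_t$ and hence positive. The strong maximum principle gives $z_t>0$ on all of $M$.

*Injectivity.* The field $\theta$ is small in $C^0$ and bounded in $C^{1,1/2}$, so it is small in $C^1$. By (5.1), $\Psi(p)$ determines the vector with components
$$p_j+\varepsilon_j^{-1}\log(1+\varepsilon_j\theta_j(p)).$$
If $\Psi(p)=\Psi(p')$, we first get $|p-p'|<1$. In a graph chart we then get $|p-p'|\le C\|\theta\|_{C^1}|p-p'|$, so $p=p'$. ∎

## 6. Varying the coefficients

The numbers $s_t$ in Lemma 9 are determined by $\nu$. To apply Lemma 5, we must be able to vary them freely. We achieve this by changing the masses and discarding some points.

Let $T\subset M$ be finite, and identify $\mathbb R^T$ with the real measures on $T$. Write $s(\nu)=(s_t(G(\nu)))_{t\in T}$. For $\nu$ with positive masses, let $\mathcal A(\nu)=\int W_a(\Psi)\,dV_g$ be the weighted volume of the profile in Lemma 9.

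Since the profile is stationary, only the variation of $a$ contributes to $d\mathcal A$. Therefore
$$d\mathcal A=\sum_{t\in T}b_t\,ds_t,\qquad b_t(\nu)=\nu_t\,\omega_t(G(\nu)),\tag{6.1}$$
where
$$\omega_t(G)=\frac12\int_Mw\,e^{-\alpha}z_t^2\sum_j\frac{k_j}{K}\,\frac{e^{\varepsilon_jy_j}}{1+\varepsilon_j\theta_j}\;dV_{(g_M+h)/4}$$
and
$$\log w=\frac{q+\kappa}2+\frac12\sum_jk_j\big(\log(1+\varepsilon_j\theta_j)-\varepsilon_j\theta_j\big).$$
Here we used that $\sum k_j\varepsilon_j\theta_j=q+\kappa$ at a fixed point, so that $w=W_a(\Psi)$ by (5.1).

The function $\omega_t(G)$ is holomorphic and uniformly bounded in $(t,G)$. So $b(\nu)$ is defined and analytic for signed $\nu$ as well. We regard it as a measure on $T$.

As $\delta\to0$ and $\|G\|\to0$, the function $t\mapsto\omega_t(G)$ converges uniformly on $M$ to the constant $\omega_\infty=2^{-q-1}e^{q/2}$. Its second derivatives are bounded, so the convergence holds in $C^1(M)$.

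**Lemma 10.** Let $\nu\in\mathbb R^T$, $\dot\nu\in\ker ds_\nu$ and $\dot b=db_\nu(\dot\nu)$. The following statements hold uniformly in $T$.

1. If $\delta$ and $\|\nu-\mathrm{vol}\|_*$ are small, then $\|\dot\nu\|_*\le C_1\|\dot b\|_*$, where $C_1=2/\omega_\infty$.
2. If also $\nu\ge0$ and $b(\nu)+\dot b\ge0$, then $\|\dot b\|_*\to0$ as $\delta\to0$ and $\|\nu-\mathrm{vol}\|_*\to0$.

*Proof.* Consider a sequence with $\delta\to0$, $\|\nu-\mathrm{vol}\|_*\to0$ and $\|\dot\nu\|_*=1$. The field $\dot G=DG(\nu)\dot\nu$ is bounded and equals $D\Theta_{(G,\nu)}(\dot G,\dot\nu)$. By Cauchy's estimates, replacing $(G,\nu)$ by $(0,\mathrm{vol})$ changes $D\Theta$ and $D_Gs_t$ by operators whose norms tend to zero.

Testing $\nu-\mathrm{vol}$ against bump functions shows that $T$ becomes arbitrarily dense in $M$. The function $t\mapsto D_Gs_t(G)\dot G$ is uniformly Lipschitz and vanishes on $T$, so it tends to zero uniformly. Lemma 7 now gives $\|\dot G\|\to0$, and $\dot\nu\to0$ as distributions about any base points. Differentiating $b=\omega\nu$, we obtain
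$$\|\dot b-\omega_\infty\dot\nu\|_*\to0.\tag{6.2}$$
This proves (1).

Suppose that (2) fails along a sequence. By (6.2), $\|\dot\nu\|_*$ is then bounded away from zero. Divide $\dot\nu$ and $\dot b$ by this number. After this normalization, $\|\dot b\|_*\to\omega_\infty$, and $\dot b+\lambda b\ge0$ for bounded numbers $\lambda$.

The measures $b$ and $\dot b+\lambda b$ are nonnegative and bounded in $\|\cdot\|_*$. So $\dot b$ has uniformly bounded total variation on unit balls. By (6.2), it tends to zero as a distribution about any base points.

Choose test functions that nearly attain $\|\dot b\|_*$, and base points in their supports. By Arzelà–Ascoli, a subsequence of the test functions converges uniformly in the charts. Their integrals against $\dot b$ therefore tend to zero. This contradicts $\|\dot b\|_*\to\omega_\infty$. ∎

**Proposition 11.** For every sufficiently small $\beta>0$ there is $\delta\in(0,\beta]$ such that the following holds for all $\delta$-flat $(k,M)$. There are a finite set $I\subset M$ and $\nu\in\mathbb R^I_{>0}$ with $\|\nu-\mathrm{vol}\|_*<\beta$, at which the map $\nu\mapsto(s_t(G(\nu)))_{t\in I}$ is a local diffeomorphism of $\mathbb R^I$.

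*Proof.* Take $\beta$ so small that Lemma 9, Lemma 10(1) and the inequality $\omega_t>0$ hold whenever $\delta\le\beta$ and $\|\nu-\mathrm{vol}\|_*<\beta$. Choose $\delta\le\beta/4$ so that Lemma 10(2) gives $C_1\|\dot b\|_*\le\beta/4$ whenever $\|\nu-\mathrm{vol}\|_*<\delta$.

Choose a finite set $T$ and $\nu^0\in\mathbb R^T_{>0}$ with $\|\nu^0-\mathrm{vol}\|_*<\delta$. Maximizing the rank of $ds$ among such $\nu^0$, we may assume that the rank is constant near $\nu^0$. By Lemma 10(1), the map $(s,b)$ is an analytic immersion of
$$\mathcal D=\{\nu\in\mathbb R^T:\|\nu-\mathrm{vol}\|_*<\beta\}$$
into $\mathbb R^T\times\mathbb R^T$. Write $(s^0,b^0)$ for the image of $\nu^0$.

**Step 1: affine fibres.** A small neighbourhood of $\nu^0$ is mapped by $s$ submersively, with connected fibres, onto an embedded analytic submanifold $\mathcal S\subset\mathbb R^T$. By (6.1), on this neighbourhood $\mathcal A=\bar{\mathcal A}\circ s$ for an analytic function $\bar{\mathcal A}$ on $\mathcal S$. Again by (6.1), $(s,b)$ maps the neighbourhood into
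$$\Lambda=\big\{(s,b):\ s\in\mathcal S,\ \ b\cdot v=d\bar{\mathcal A}_s(v)\ \text{ for all }v\in T_s\mathcal S\big\}.$$
This is an embedded analytic submanifold of dimension $|T|$. Its fibre over $s^0$ is $b^0+\mathcal K$, where $\mathcal K=(T_{s^0}\mathcal S)^\perp$.

Let $\mathcal D'\subset\mathcal D$ be the interior of the preimage of $\Lambda$. Then $\nu^0\in\mathcal D'$, and $(s,b):\mathcal D'\to\Lambda$ is a local diffeomorphism.

Any point of $\mathcal D\cap\overline{\mathcal D'}$ whose image lies in $\Lambda$ belongs to $\mathcal D'$. Indeed, pull back local analytic equations of $\Lambda$ to a connected neighbourhood of that point. They vanish on a nonempty open subset, and hence identically.

**Step 2: moving to a vertex.** The polyhedron $(b^0+\mathcal K)\cap\mathbb R^T_{\ge0}$ is nonempty and contains no line. So it has a vertex $b^1=b^0+e$.

The vector $(0,e)$ is tangent to $\Lambda$ at $(s^0,b^0)$. Hence $e=db(\dot\nu)$ for some $\dot\nu\in\ker ds_{\nu^0}$. Our choice of $\delta$ gives $C_1\|e\|_*\le\beta/4$.

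Lift the segment $(s^0,b^0+\tau e)$, $0\le\tau\le1$, to $\mathcal D'$, starting at $\nu^0$. By Lemma 10(1) the lift has speed at most $\beta/4$, so it stays within distance $\beta/2$ of $\mathrm{vol}$. At the end of any interval of existence it has a limit in $\mathcal D$. The image of this limit lies on the segment, so the limit lies in $\mathcal D'$ by Step 1.

The lift therefore exists on all of $[0,1]$. Its endpoint $\nu^1$ is nonnegative and has the same support as $b^1$.

**Step 3: choosing $I$.** Since $b^1$ is a vertex, no nonzero vector of $\mathcal K$ is supported in $\operatorname{supp}b^1$. So there is a set $I$ with $\operatorname{supp}b^1\subset I\subset T$ and $\mathbb R^I\oplus\mathcal K=\mathbb R^T$.

Consider a variation $\dot\nu\in\mathbb R^I$ at $\nu^1$ such that $\dot s_t=0$ for all $t\in I$. Then $\dot s$ is orthogonal to $\mathbb R^I$. It also lies in $T_{s^0}\mathcal S=\mathcal K^\perp$, because $\nu^1\in\mathcal D'$. Hence $\dot s=0$.

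Tangency to $\Lambda$ now gives $\dot b\in\mathcal K$, while $b_t=\nu_t\omega_t$ gives $\dot b\in\mathbb R^I$. Thus $\dot b=0$, and $\dot\nu=0$ by Lemma 10(1).

So $\nu\mapsto(s_t)_{t\in I}$ is a local diffeomorphism of $\mathbb R^I$ at $\nu^1$. The same holds at nearby points with all masses positive. ∎

## 7. Proofs of the main results

*Proof of Theorem 1.* Choose $\beta$ in Proposition 11 so small that $\delta\le\beta$ and $\|\nu-\mathrm{vol}\|_*<\beta$ imply two further properties. First, $\|h\|\le\eta/2$, by Proposition 8. Second, $\nu$ has at least $m$ support points, as one sees by testing against $m$ disjoint bump functions.

Let $\delta$ be given by Proposition 11, small enough for each of the finitely many $q\le m-2$. Put $k_*=\lceil1/\delta\rceil$. This depends only on $m$ and $\eta$.

Given $\Sigma$ and $k_j\ge k_*$, identify $\mathbb R^{m-1}$ isometrically with $\Pi$. Let $M$ be a dilate of $\Sigma$ so large that $(k,M)$ is $\delta$-flat. Take $I=\{t_i\}$ and $\nu=(\nu_i)$ from Proposition 11.

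Now let both the masses $\nu_i$ and the points $t_i\in\Pi$ vary slightly. Lemma 6 defines $z_t$ and $s_t$ for $t$ near $M$. So the finite sums defining $\Theta$ still make sense, and they are analytic in these parameters. Since $\mathrm{Id}-D_G\Theta$ is invertible, the fixed point persists and depends analytically on them.

The proofs of smoothness and minimality in Lemma 9 did not use that $t_i\in M$. Positivity, embeddedness and the bound $\|h\|<\eta$ are open conditions. We therefore obtain a $C^1$-continuous family of $W_a$-minimal embeddings with positive coordinates, where $a_{ij}=a_j(t_i,s_{t_i})$.

The differential of
$$(t_i,\nu_i)_i\longmapsto(t_i,s_{t_i})_i$$
is block triangular, and it is invertible by Proposition 11. The map $(t,s)\mapsto(a_j(t,s))_j$ is a diffeomorphism. So the family is parametrized by an open set of matrices $a$, and Lemma 5 gives the required minimal embeddings.

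The statement about metrics follows from Proposition 4 and the identity $4g=g_M+h$. ∎

*Proof of Corollary 2.* Embed $M$ in $\mathbb R^{2q}$ by Whitney's theorem. Put $m=2q+1$, $k_*=k_*(m,1/2)$ and $L(q)=mk_*^2$.

Among any $k_*^2$ spheres, either one has dimension at least $k_*$, or $k_*$ of them have the same dimension. So we can select $m$ disjoint groups of factors to serve as $Z_1,\dots,Z_m$, and Theorem 1 applies.

Adjoin the unused spheres one at a time by the classical minimal product. If $F$ is a minimal embedding of an $n$-manifold and $u\in S^d$, then $\big(\sqrt{n/(n+d)}\,F,\sqrt{d/(n+d)}\,u\big)$ is a minimal embedding of the product. ∎

*Proof of Corollary 3.* Every finitely presented group is the fundamental group of a closed orientable $4$-manifold, which embeds in $\mathbb R^8$. Apply Theorem 1 with $m=9$ and single spheres of dimension at least $k_*=k_*(9,1/2)\ge2$. This proves the first assertion with $n_0=4+9k_*$.

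For the second we use [Z3, Theorem 1.3]: if $N$ is an oriented closed embedded minimal submanifold of a sphere, then the cone over the minimal product of $N$ and $S^d$ is area-minimizing for all sufficiently large $d$. For $d\ge2$ this product has the same fundamental group as $N$. ∎
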